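\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\cLO}{c_{\mathrm{LO}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title[Fixed-particle-number Lieb--Oxford constants]{Convergence Rate and Logarithmic Endpoint for the Fixed-Particle-Number Lieb--Oxford Constants}
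\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<s<d$, Rosenzweig proved that the sharp $N$-particle constants $\Lambda_N(s,d)$ in the Riesz Lieb--Oxford inequality are attained and strictly increasing. We show that they lie within $O(N^{-\min\{1,s\}/d})$ of the universal constant. For the three-dimensional Coulomb interaction this is the surface order $N^{-1/3}$. We then treat the logarithmic endpoint $s=0$, where the inequality is conformally invariant. In every dimension, the universal constant is finite and optimizers exist for every $N$. For $d\geq2$, the sequence $N\Lambda_N(0,d)$ is strictly superadditive. For $d=1$, the problem is solved exactly: $\Lambda_N(0,1)=\frac12\log(2\pi)$ for all $N$, which is the uniform-gas value, and the optimizers are the sums of $N$ Cauchy densities.
\end{abstract}

\maketitle

\section{Introduction}

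\subsection{The fixed-particle-number constants and previous work}

An \emph{$N$-particle plan} is the law $P$ of a random point $(x_1,\dots,x_N)\in(\R^d)^N$. Its density $\rho$ is the sum of its marginals. Every quantity below is unchanged by symmetrization, so we do not require $P$ to be symmetric. For $0<s<d$, $p:=1+s/d$, and $\rho\in L^1\cap L^p$, put
\[
 D(\rho):=\iint\frac{\rho(x)\rho(y)}{|x-y|^s}\diff x\diff y,\qquad
 \Wcal(P):=\E\sum_{i<j}\frac1{|x_i-x_j|^s},\qquad
 \Lcal(\rho):=\int\rho^p,
\]
and
\begin{equation}\label{eq:Lambda}
 \Lambda_N(s,d):=\sup_P\frac{\frac12D(\rho)-\Wcal(P)}{\Lcal(\rho)},
 \qquad \cLO(s,d):=\sup_{N\geq1}\Lambda_N(s,d).
\end{equation}
The Lieb--Oxford inequality \cite{Lieb79,LO81} is the statement that $\cLO(s,d)<\infty$; see \cite[Section~5.3]{LLS23} for the full range $0<s<d$. An \emph{optimizer} is the density of a maximizing plan.

Rosenzweig \cite{Ros26} proved that, for $0<s<d$, every $\Lambda_N$ is attained and $\Lambda_N<\Lambda_{N+1}$. The optimizers have compact support by a theorem of Di Marino and Lelotte \cite{DML26}. The limit $\cLO$ is conjectured to be the constant of the uniform electron gas \cite{LP93,RPCP09,LLS18}. In the Coulomb case, P\'alsson \cite{Pal26} recently showed that $\cLO(1,3)$ is smaller than the ion-sphere value $\frac9{10}(4\pi/3)^{1/3}\approx1.4508$, the known lower bound being $1.4442$.

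Two limitations are pointed out in \cite[Section~7.2]{Ros26}. First, the argument gives no estimate that is uniform in $N$. Formulas for the dependence on $N$ have been proposed on numerical grounds \cite{OCT09,RSG11}, and the liquid-drop expansion of \cite{RSG11} suggests a correction of order $N^{-1/3}$ in the Coulomb case. We know of no proved rate for $\Lambda_N\to\cLO$. Second, the argument breaks down at the logarithmic endpoint $s=0$.

To formulate the endpoint problem, we replace $|x-y|^{-s}$ by $-\log|x-y|$ in $D$ and $\Wcal$. We call a plan \emph{admissible} if $\int\rho\,(|\log\rho|+\log(1+|x|))<\infty$, and we set
\begin{equation}\label{eq:F}
 \Fcal(P):=\frac12D(\rho)-\Wcal(P)-\frac1{2d}\Scal(\rho),
 \qquad \Scal(\rho):=\int\rho\log\rho .
\end{equation}
For a smooth compactly supported plan, the quotient in \eqref{eq:Lambda} equals $\frac12+\frac sN\Fcal(P)+o(s)$ as $s\downarrow0$. We therefore define
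\begin{equation}\label{eq:Lambda0}
 A_N:=\sup_P\Fcal(P),\qquad \Lambda_N(0,d):=\frac{A_N}N,\qquad
 \cLO(0,d):=\sup_{N\geq1}\Lambda_N(0,d).
\end{equation}
The case $N=1$ is the sharp logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL92} and Beckner \cite{Bec93}. Other Lieb--Oxford-type bounds, for $s\leq0$ or in one dimension, are discussed in \cite[Section~2]{LLS18} and \cite{LF20}. The survey \cite{LLS23} also refers to work on optimal one-dimensional bounds, to which we have not had access. We are not aware of a published result on attainment or on the sharp value in \eqref{eq:Lambda0} for $N\geq2$.

\subsection{Main result}

\begin{theorem}[Main theorem]\label{thm:main}
Let $d\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<s<d$, there is $C=C(s,d)$ such that, for all $N\geq1$,
\begin{equation}\label{eq:rate}
 \cLO(s,d)-\Lambda_N(s,d)\leq C\,N^{-\min\{1,s\}/d}.
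\end{equation}
\item At $s=0$, we have $\cLO(0,d)=\lim_N\Lambda_N(0,d)<\infty$. Every $\Lambda_N(0,d)$ is attained, and every optimizer is positive almost everywhere.
\item If $d\geq2$, then for all $k,l\geq1$,
\begin{equation}\label{eq:binding}
 (k+l)\Lambda_{k+l}(0,d)>k\Lambda_k(0,d)+l\Lambda_l(0,d).
\end{equation}
\item If $d=1$, then $\Lambda_N(0,1)=\frac12\log(2\pi)$ for every $N$. The optimizers are exactly the densities
\begin{equation}\label{eq:cauchy}
 \rho(x)=\frac1\pi\sum_{j=1}^N\frac{b_j}{(x-a_j)^2+b_j^2},
 \qquad a_j\in\R,\quad b_j>0.
\end{equation}
\end{enumerate}
\end{theorem}

Together with \cite{Ros26}, this settles attainment in the whole range $0\leq s<d$. Optimizers exist for every $N$, and the universal constant is reached at a finite particle number if and only if $(s,d)=(0,1)$. In that case, both strict monotonicity and compact support fail.

The equally spaced gas on the line has energy per particle $\zeta(s)$ for $0<s<1$ and $\zeta'(0)=-\frac12\log(2\pi)$ for $s=0$; see \cite{Lew22}. Part (d) thus proves the uniform-gas conjecture for the one-dimensional logarithmic interaction.

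\subsection{Method of proof and relation to previous work}

For part (a), we cut a state into pieces along a random partition of space. Localization by averaged partitions goes back to Conlon, Lieb, and Yau \cite{CLY88} and Graf and Schenker \cite{GS95}. It was applied to the uniform gas in \cite{LLS18,CP19}. We use Poisson hyperplanes with a random intensity, chosen so that the localization error is \emph{exactly} a sum of indirect Riesz energies of the smaller exponent $s-\min\{1,s\}$. One such cut compares states of mass $M$ with states of mass $M/2$. Since the scale is chosen anew at each step, no regularity of the density is needed.

The pieces are grand-canonical. To bound their particle number, we use an exchange argument of the kind introduced by Di Marino, Lewin, and Nenna \cite{DMLN25}, with the multiplier from Lieb's ionization bound \cite{Lieb84}.

At $s=0$ and $d\geq2$, we follow the inductive scheme of \cite{Ros26}, with binding inequalities in the sense of Lions \cite{Lions84} in place of monotonicity:
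\begin{align*}
 A_N>A_k+A_{N-k}\ \text{ for }1\leq k<N&\quad\Longrightarrow\quad A_N\text{ is attained},\\
 A_k\text{ and }A_l\text{ are attained}&\quad\Longrightarrow\quad A_{k+l}>A_k+A_l.
\end{align*}
The first implication rests on the fact that conditioning a plan costs at most a multiple of a Shannon entropy. For the second, we insert an inverted copy of one optimizer, at scale $\varepsilon$, into the other. As in \cite{Ros26}, the gain comes from a non-product coupling. Here it has order $\varepsilon$, while the overlap costs $O(\varepsilon^{d/2})$ in entropy. For $d=2$ the orders agree, and we show that the coefficient of the gain can be made arbitrarily large.

For $d=1$, the optimal plan is the monotone one of Seidl \cite{Sei99} and Colombo, De Pascale, and Di Marino \cite{CDD15}. We combine it with the Fourier formula for the degree of a circle map (see \cite{BN95}) to obtain an exact remainder identity.

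\subsection{Organization of the paper}

Section~\ref{sec:rate} contains the estimates for part (a). Section~\ref{sec:log} sets up the logarithmic problem and proves that its universal constant is finite. The two implications above are proved in Sections~\ref{sec:compact} and~\ref{sec:binding}. Section~\ref{sec:line} treats $d=1$, and Section~\ref{sec:end} concludes.

\subsection{Statement on AI use}

This paper was produced by an AI system. No proof relies on a computer calculation.

\section{Convergence to the universal constant}\label{sec:rate}

In this section, $0<s<d$ and $\gamma:=\min\{1,s\}$.

\subsection{Grand-canonical states}

A \emph{state} is the law $\Gamma$ of a random tuple $X=(x_1,\dots,x_K)$ whose length $K\geq0$ is a bounded random variable. Its density is defined by $\int f\rho=\E\sum_if(x_i)$. We require that $\rho\in L^1\cap L^p$ and that the mean pair cost be finite. For $0\leq a\leq s$, let
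\[
 \Gcal^{(a)}(\Gamma):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|^a}\diff x\diff y-\E\sum_{i<j}\frac1{|x_i-x_j|^a}.
\]
In this notation, $a=0$ means the constant kernel $1$. Put $c_*:=\frac12$ if $s\leq1$ and $c_*:=\cLO(s-1,d)$ if $s>1$.

\begin{lemma}[Completion]\label{lem:completion}
If $K\leq N$ almost surely, then $\Gcal^{(s)}(\Gamma)\leq\Lambda_N\Lcal(\rho)$. Moreover, every state satisfies
\begin{equation}\label{eq:lower-exponent}
 \Gcal^{(s-\gamma)}(\Gamma)\leq c_*\int\rho^{1+(s-\gamma)/d}.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{LO81,Ros26}, add $N-K$ independent particles that are uniformly distributed in $B_R$. The pair cost increases by $O(N^2R^{-s})$, the Hartree term does not decrease, and the added density tends to zero in $L^p$ as $R\to\infty$. This gives the first claim. For $s>1$, the same argument with exponent $s-1$ gives \eqref{eq:lower-exponent}. For $s\leq1$, use $\Gcal^{(0)}=\frac12(\E K-\Var K)$.
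\end{proof}

For $M>0$, define
\[
 \lambda(M):=\sup\bigl\{\Gcal^{(s)}(\Gamma)/\Lcal(\rho):\ 0<\E K\leq M\bigr\}.
\]
This function is nondecreasing, and $\Lambda_N\leq\lambda(N)\leq\cLO$. Hence $\lambda(M)\to\cLO$ as $M\to\infty$.

\begin{lemma}[From mean to maximal particle number]\label{lem:number}
Let $b:=2^{s+1}+1$. Then $\lambda(N/b)\leq\Lambda_N$ for every $N\geq1$.
\end{lemma}

\begin{proof}
Consider a state with density $\rho$, with $\E K\leq N/b$, and with $K\leq n$. The laws with density $\rho$ and at most $n$ particles form a weakly compact set, on which the pair cost is lower semicontinuous. We may thus assume that $\Gamma$ minimizes the pair cost in this set. By Lemma~\ref{lem:completion}, it suffices to show that $K\leq N$ almost surely.

Let $X=(x_1,\dots,x_K)$ and $Y=(y_1,\dots,y_{K'})$ be independent samples of $\Gamma$. Almost surely on $\{K'<K\}$,
\begin{equation}\label{eq:exchange}
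 \sum_{j\neq i}|x_i-x_j|^{-s}\leq\phi_i:=\sum_{k}|x_i-y_k|^{-s}\qquad(1\leq i\leq K).
\end{equation}
Indeed, whenever $K'<K$ and \eqref{eq:exchange} fails, move the first offending $x_i$ from $X$ to $Y$. Then, in all cases, select one of the two tuples by a fair coin. The resulting law has density $\rho$ and at most $n$ particles. Its cost is strictly smaller unless the failure has probability zero.

The $\phi_i$ are almost surely finite, because $\rho$ has no atoms. If $K'=0$, then \eqref{eq:exchange} forces $K\leq1$. If $1\leq K'<K$, set $g_{ik}:=|x_i-y_k|^{-s}/\phi_i$, so that $\sum_kg_{ik}=1$. Divide \eqref{eq:exchange} by $\phi_i$ and sum over $i$. Using $|x_i-y_k|^s+|x_j-y_k|^s\geq2^{-s}|x_i-x_j|^s$ and then the Cauchy--Schwarz inequality, we get
\[
 K\geq\sum_{i<j}\frac{\phi_i+\phi_j}{\phi_i\phi_j|x_i-x_j|^s}
 \geq2^{-s}\sum_k\sum_{i<j}g_{ik}g_{jk}
 \geq2^{-s-1}\Bigl(\frac{K^2}{K'}-K\Bigr).
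\]
Thus $K\leq\max\{1,bK'\}$ almost surely. The event $\{K'\leq N/b\}$ has positive probability and is independent of $K$. Therefore $K\leq N$ almost surely.
\end{proof}

\subsection{An exact localization identity}

For a Borel set $\Omega$, let $\Gamma_\Omega$ be the state obtained by deleting the particles outside $\Omega$. Its density is $\rho\one_\Omega$.

\begin{lemma}[Localization]\label{lem:localization}
For every $\ell>0$, there is a random countable partition $\Pi$ of $\R^d$ such that two points $x,y$ lie in the same cell with probability
\[
 h(x-y):=\frac1{1+(|x-y|/\ell)^\gamma}.
\]
For every state,
\begin{equation}\label{eq:localization}
 \Gcal^{(s)}(\Gamma)=\E\sum_{\Omega\in\Pi}\Bigl[\Gcal^{(s)}(\Gamma_\Omega)+\ell^{-\gamma}\Gcal^{(s-\gamma)}(\Gamma_\Omega)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Since $0<\gamma\leq1$, the function $r\mapsto(1+(r/\ell)^\gamma)^{-1}$ is completely monotone. By Bernstein's theorem, it equals $\E e^{-\tau r}$ for a random variable $\tau\geq0$. Given $\tau$, take a stationary isotropic Poisson process of hyperplanes, normalized so that the mean number separating $x$ from $y$ is $\tau|x-y|$. Its cells form the required partition. Now
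\[
 |z|^{-s}=h(z)\bigl(|z|^{-s}+\ell^{-\gamma}|z|^{\gamma-s}\bigr).
\]
Insert this into the Hartree term and into the pair cost, and apply Tonelli's theorem to each. Both are finite, so we may subtract them.
\end{proof}

\subsection{Halving the mass}

\begin{proposition}[Halving]\label{prop:halving}
Let $C_1:=8^{1+p\gamma/s}|B_1|^{\gamma/d}c_*$. For every $M>0$,
\[
 \lambda(M)\leq\lambda(M/2)+2C_1M^{-\gamma/d}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be a state with $0<\int\rho\leq M$, and write $L:=\Lcal(\rho)$. Define $r$ and $\ell$ by
\[
 L|B_r|^{s/d}=(M/8)^p,\qquad \ell:=8^{-1/\gamma}r.
\]
By H\"older's inequality, every ball of radius $r$ has mass at most $M/8$. Also, $h\leq1/8$ outside $B_r$. Hence the cell $\Omega_x$ containing a given point $x$ satisfies
\[
 \E\,\rho(\Omega_x)=(\rho*h)(x)\leq M/4,\qquad\text{and so}\qquad
 \Prob\bigl(\rho(\Omega_x)>M/2\bigr)\leq\tfrac12.
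\]
Use the constant $\lambda(M/2)$ on cells of mass at most $M/2$, and $\lambda(M)$ on the others. This gives
\[
 \E\sum_\Omega\Gcal^{(s)}(\Gamma_\Omega)\leq\tfrac12\bigl(\lambda(M/2)+\lambda(M)\bigr)L.
\]
By \eqref{eq:lower-exponent} and H\"older's inequality, the other term in \eqref{eq:localization} is at most
\[
 c_*\ell^{-\gamma}\int\rho^{1+(s-\gamma)/d}
 \leq c_*\ell^{-\gamma}L^{1-\gamma/s}M^{\gamma/s}=C_1M^{-\gamma/d}L.
\]
Divide by $L$ and take the supremum over $\Gamma$. Since $\lambda(M)$ is finite, the claim follows.
\end{proof}

\section{The logarithmic problem}\label{sec:log}

In Sections~\ref{sec:log}--\ref{sec:line}, $s=0$ and all plans are admissible. We often use Young's inequality in the form
\begin{equation}\label{eq:young}
 ab\leq a\log(e+a)+e^b\qquad(a,b\geq0).
\end{equation}
In particular, $D(\rho)$ converges absolutely, and $\Fcal(P)\in[-\infty,\infty)$.

\subsection{Conformal invariance and mixtures}

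Let $\Phi$ be a similarity, the inversion $x\mapsto x^*:=x/|x|^2$, or the stereographic map from $\R^d$ to $\Sph^d$. Then $|\Phi(x)-\Phi(y)|^2=J(x)J(y)|x-y|^2$, where $J^d$ is the Jacobian. If we push a plan forward by $\Phi$, the three terms of \eqref{eq:F}, taken with their signs, change by
\[
 -\frac N2\int\rho\log J,\qquad \frac{N-1}2\int\rho\log J,\qquad \frac12\int\rho\log J.
\]
Thus $\Fcal$ is invariant. We may therefore work on $\Sph^d$, with chordal distance and surface measure. By \eqref{eq:young}, admissibility there means just that the entropy is finite.

We use a representation of the kernel of Fefferman--de la Llave type \cite{FdlL86}. On the cubes $Q=O(z+[0,t)^d)$, consider the measure $\diff\nu=t^{-d-1}\diff z\diff t\diff O$, where $\diff O$ is the Haar probability on rotations. Let $n_Q$ be the number of particles in $Q$.

\begin{lemma}[Cube representation]\label{lem:cubes}
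There is a constant $c_d$ such that every $N$-particle plan of finite cost satisfies
\begin{equation}\label{eq:cubes}
 D(\rho)-2\Wcal(P)=\lim_{T\to\infty}\Bigl[\int_{t<T}\bigl(\rho(Q)-\Var n_Q\bigr)\diff\nu-N\log T-c_dN\Bigr].
\end{equation}
If $\sigma$ is the difference of two admissible densities of equal mass, then $D(\sigma)=\int\sigma(Q)^2\diff\nu$.
\end{lemma}

\begin{proof}
The cubes of side $t<T$ containing two points at distance $r$ have measure $\int_0^T\kappa(r/t)\diff t/t$. Here $\kappa$ is Lipschitz and compactly supported, with $\kappa(0)=1$. This integral equals $\log(T/r)+c_d+O(\log(1+r/T))$. Both claims follow by integration, since $\rho(Q)^2-\E\,n_Q(n_Q-1)=\rho(Q)-\Var n_Q$.
\end{proof}

\begin{lemma}[Mixtures]\label{lem:mixtures}
Let $P=\sum_j\omega_jP_j$ be a finite convex combination of $N$-particle plans with densities $\rho_j$. Then
\[
 \Fcal(P)\leq\sum_j\omega_j\Fcal(P_j)-\frac14\sum_{j,k}\omega_j\omega_kD(\rho_j-\rho_k)+\frac N{2d}\sum_j\omega_j\log\frac1{\omega_j}.
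\]
\end{lemma}

\begin{proof}
The pair cost is affine, and $D(\rho)=\sum_j\omega_jD(\rho_j)-\frac12\sum_{j,k}\omega_j\omega_kD(\rho_j-\rho_k)$. For the entropy, use $\rho\log\rho\geq\sum_j\omega_j\rho_j\log(\omega_j\rho_j)$.
\end{proof}

\subsection{A bound uniform in the particle number}

Let $v(m):=\{m\}(1-\{m\})$, where $\{m\}$ is the fractional part, and let $\phi(m):=m-v(m)$. An integer-valued random variable with mean $m$ has variance at least $v(m)$, a fact known as Yamada's bound. The integrand in \eqref{eq:cubes} is therefore at most $\phi(\rho(Q))$.

\begin{lemma}[Dyadic estimate]\label{lem:dyadic}
Let $Q_0$ be a cube of side $t$, let $m_Q:=\rho(Q)$, and let $a:=d\log2$. Summing over all dyadic subcubes of $Q_0$, including $Q_0$, we have
\[
 a\sum_Q\phi(m_Q)\leq\int_{Q_0}\rho\log(t^d\rho)+C_d(m_{Q_0}+1).
\]
\end{lemma}

\begin{proof}
By scaling, let $t=1$, and write $m_0:=m_{Q_0}$. Call $Q$ \emph{heavy} if $m_Q>\frac12$. There are finitely many heavy cubes. The maximal cubes that are not heavy partition $Q_0$, and we call them \emph{light}.

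\smallskip\noindent\emph{Step 1: subcubes of a light cube.}
Let $Q$ be light, with $m_Q>0$. Let $n(x,y)$ be the number of dyadic subcubes of $Q$ containing $x$ and $y$, and put $g(x):=a\int_Qn(x,y)\rho(y)\diff y$. By Jensen's inequality and $m_Q\leq\frac12$,
\[
 \frac1{|Q|}\int_Qe^g\leq\sup_y\frac1{|Q|}\int_Q2^{d\,n(x,y)/2}\diff x\leq C.
\]
Since $\phi(m)=m^2$ on $[0,1]$, a second application of Jensen's inequality gives
\[
 a\sum_{Q'\subset Q}\phi(m_{Q'})=\int_Qg\rho\leq\int_Q\rho\log\frac{|Q|\rho}{m_Q}+Cm_Q.
\]
A light cube $Q$ has exactly $a^{-1}\log(1/|Q|)$ heavy ancestors. It follows that
\begin{equation}\label{eq:dyadic-mid}
 a\sum_Q\phi(m_Q)\leq\int_{Q_0}\rho\log\rho+Cm_0
 +\sum_{Q\text{ light}}m_Q\log\frac1{m_Q}-a\sum_{Q\text{ heavy}}v(m_Q).
\end{equation}

\smallskip\noindent\emph{Step 2: the sum over light cubes.}
If $Q_0$ is light, this sum is at most $1$. Otherwise, the heavy cubes form a tree with at most $2m_0$ leaves. So at most $4m_0$ heavy cubes have a number of heavy children other than one, and their light children contribute at most $Cm_0$. The remaining heavy cubes form at most $4m_0$ maximal chains.

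Let $Q$ belong to a chain and let $Q'$ be its heavy child. Put $\eta:=m_Q-m_{Q'}$ and $\delta:=v(m_Q)/2$. Since $v$ is $1$-Lipschitz, $v\leq2(\eta+\delta)$ on $[m_{Q'},m_Q]$. By concavity, the light children of $Q$ contribute at most
\[
 \eta\log\frac{2^d}\eta\leq\delta+\eta\log\frac{2^d}{\eta+\delta}
 \leq a\,v(m_Q)+\int_{m_{Q'}}^{m_Q}\log\frac{2^{d+1}}{v(m)}\diff m.
\]
The first term is absorbed by the last sum in \eqref{eq:dyadic-mid}. Along a chain, the intervals of integration are adjacent, and the integrand is periodic and locally integrable. Each chain thus contributes at most $C(1+\sum\eta)$. The sum of all the $\eta$ is at most $m_0$, which completes the proof.
\end{proof}

\begin{proposition}[Uniform bound]\label{prop:finite}
We have $A_N\leq C_dN$ for all $N\geq1$.
\end{proposition}

\begin{proof}
Let $P$ have finite cost. If we condition on all particles lying in $B_R$, then $\Fcal$ converges to $\Fcal(P)$ as $R\to\infty$, by dominated convergence. So we may assume that $\rho$ has compact support. For large $T$, a grid of side $t\in[T/2,T)$ has at most $2^d$ cubes meeting the support. Apply Lemma~\ref{lem:dyadic} to these cubes, average over translations and rotations of the grid, and integrate against $\diff t/t$. We obtain
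\[
 \int_{t<T}\phi(\rho(Q))\diff\nu\leq\frac1d\Scal(\rho)+N\log T+CN.
\]
Now use \eqref{eq:cubes}.
\end{proof}

\section{Compactness under strict binding}\label{sec:compact}

\begin{proposition}[Attainment]\label{prop:attainment}
Let $N\geq1$, and assume that $A_N>A_k+A_{N-k}$ for all $1\leq k<N$. Then $A_N$ is attained.
\end{proposition}

\begin{proof}
Let $P_n$ be a maximizing sequence, with densities $\rho_n$. After a translation and a dilation, we may assume
\[
 \sup_z\rho_n(B_1(z))=\rho_n(B_1(0))=N/2.
\]
Transfer the plans to $\Sph^d$. Along a subsequence, they converge weakly to a probability $P$ with one-body measure $\mu$. By the normalization, no atom of $\mu$ has mass greater than $N/2$.

\smallskip\noindent\emph{Step 1: $\mu$ has no atoms.}
Suppose that $\mu$ has an atom of mass $m\in(0,N/2]$. Rotate the sphere and return to $\R^d$, so that the atom is at the origin. There are radii with $R_n/r_n\to\infty$ such that $\rho_n(B_{r_n})$ and $\rho_n(B_{R_n})$ both tend to $m$.

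For $0\leq k\leq N$, let $E_k$ be the event that $k$ particles lie in $B_{r_n}$ and $N-k$ lie outside $B_{R_n}$. Let $\omega_{n,k}$ be its probability. When this is positive, let $P_{n,k}$ be the conditional plan and $\rho_{n,k}$ its density. The complement of $\bigcup_kE_k$ has probability $o(1)$. Every cube with $B_{r_n}\subset Q\subset B_{R_n}$ has $\rho_{n,k}(Q)=k$. By Lemma~\ref{lem:cubes},
\[
 D(\rho_{n,k}-\rho_{n,l})\geq2^{-d}\log\frac{R_n}{4\sqrt d\,r_n}\longrightarrow\infty\qquad(k\neq l).
\]
Apply Lemma~\ref{lem:mixtures} to this partition into $N+2$ events. Each conditional plan has $\Fcal\leq A_N<\infty$, and the Shannon entropy is bounded. Hence $\omega_{n,k}\omega_{n,l}\to0$ for $k\neq l$. Along a subsequence, $\omega_{n,k}\to1$ for a single $k$. Necessarily $k=m$, so $1\leq k<N$. The Shannon entropy now tends to zero, and Lemma~\ref{lem:mixtures} yields $\Fcal(P_{n,k})\to A_N$.

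Split $P_{n,k}$ into its inner and outer particles. For $|x|<r_n$ and $|y|\geq R_n$, we have $\log|x-y|=\log|y|+O(r_n/R_n)$. Because there are always exactly $k$ inner particles, the terms $\log|y|$ cancel between the Hartree energy and the pair cost. The entropy is additive over the two parts. Therefore
\[
 \Fcal(P_{n,k})\leq A_k+A_{N-k}+O(N^2r_n/R_n),
\]
which contradicts the hypothesis.

\smallskip\noindent\emph{Step 2: passage to the limit.}
We work on $\Sph^d$. Put $\theta_n(\delta):=\sup_x\rho_n(B_\delta(x))$. By Step 1, $\limsup_n\theta_n(\delta)\to0$ as $\delta\to0$. Apply \eqref{eq:young} on $\{|x-y|<\delta\}$, with $a=\rho_n(y)$ and $b=\frac d2\log(\delta/|x-y|)$. This gives
\begin{equation}\label{eq:diagonal}
 \iint\rho_n(x)\rho_n(y)\log_+\frac\delta{|x-y|}
 \leq\frac2d\,\theta_n(\delta)\int\rho_n\log(e+\rho_n)+CN\delta^d.
\end{equation}
On the sphere, $\Wcal\geq-N^2$ and $\int\rho\log(e+\rho)\leq\Scal(\rho)+C$. Fix $\delta$ so that $\theta_n(\delta)\leq\frac14$ for large $n$. Then $\Fcal(P_n)\leq C_{N,\delta}-\frac1{4d}\Scal(\rho_n)$, so the entropies are bounded. Hence $\mu$ has a density $\rho$, and $\Scal(\rho)\leq\liminf_n\Scal(\rho_n)$.

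The kernel $-\log\max\{|x-y|,\delta\}$ is continuous. Letting $n\to\infty$ and then $\delta\to0$ in \eqref{eq:diagonal} therefore shows that $D(\rho_n)\to D(\rho)$. Finally, $\Wcal$ is lower semicontinuous. Thus $\Fcal(P)\geq A_N$.
\end{proof}

\section{Strict binding in dimension at least two}\label{sec:binding}

\begin{proposition}[Binding]\label{prop:binding}
Let $d\geq2$. If $A_k$ and $A_l$ are attained, then $A_{k+l}>A_k+A_l$.
\end{proposition}

\begin{proof}
Let $P_1,P_2$ be maximizing plans, with densities $\rho_1,\rho_2$. We write $X$ and $Y$ for their configurations.

\smallskip\noindent\emph{Step 1: choice of the origins.}
The pair costs are finite, so the particles are almost surely distinct. Call a particle \emph{isolated} if there is no other particle within distance $\delta$. For small $\delta>0$, the density $\tilde\rho_i\leq\rho_i$ of isolated particles is nonzero for $i=1,2$. Translate each plan so that the origin is a Lebesgue point of $\tilde\rho_i$ with $\tilde\rho_i(0)>0$, and so that the maximal function of $\rho_i\log(e+\rho_i)$ is finite there. Then
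\begin{equation}\label{eq:maximal}
 \int_{B_r}\rho_i\log(e+\rho_i)\leq Cr^d\quad(r>0),
 \qquad\text{and hence}\qquad\int\rho_i|x|^{-3/2}<\infty.
\end{equation}
In particular, $\Xi(X):=\sum_jx_j^*$ is integrable under both plans.

Fix a unit vector $u$. We claim that there are $c,R_0>0$ such that
\begin{equation}\label{eq:tails}
 P_i\bigl(|\Xi\mp Ru|\leq R/5\bigr)\geq cR^{-d}\qquad(R\geq R_0).
\end{equation}
Indeed, $\{x:|x^*\mp Ru|<R/10\}$ is a ball of radius comparable to $1/R$ that lies in $B_{2/R}$. For large $R$, it has $\tilde\rho_i$-mass at least $cR^{-d}$ and holds at most one isolated particle. When it holds one, all other particles satisfy $|x_j^*|\leq2/\delta$. This proves \eqref{eq:tails}.

\smallskip\noindent\emph{Step 2: the trial plan.}
Let $\pi$ be a coupling of $P_1$ and $P_2$ with bounded density relative to $\pi_0:=P_1\otimes P_2$. Let $P_\varepsilon$ be the law under $\pi$ of $(x_1,\dots,x_k,\varepsilon y_1^*,\dots,\varepsilon y_l^*)$, and let $\sigma_\varepsilon$ be the density of its last $l$ particles. By conformal invariance,
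\begin{equation}\label{eq:trial}
 \Fcal(P_\varepsilon)=A_k+A_l
 +\int\sum_{i,j}\log|x_i-\varepsilon y_j^*|\diff(\pi-\pi_0)
 -\frac1{2d}\int\mathfrak m(\rho_1,\sigma_\varepsilon),
\end{equation}
where $\mathfrak m(a,b):=(a+b)\log(a+b)-a\log a-b\log b$.

The function $\mathfrak m$ is concave, homogeneous of degree one, and increasing in each variable. By \eqref{eq:maximal}, the shell $\{2^j\sqrt\varepsilon\leq|x|<2^{j+1}\sqrt\varepsilon\}$ has $\rho_1$-mass at most $C\varepsilon^{d/2}2^{jd}$ and $\sigma_\varepsilon$-mass at most $C\varepsilon^{d/2}2^{-jd}$. Jensen's inequality on each shell gives
\begin{equation}\label{eq:overlap}
 \frac1{2d}\int\mathfrak m(\rho_1,\sigma_\varepsilon)
 \leq C\varepsilon^{d/2}\sum_{j\in\Z}\mathfrak m(2^{jd},2^{-jd})=:C_0\varepsilon^{d/2}.
\end{equation}
The series converges, and $C_0$ does not depend on $\pi$.

For the cross term, write $\log|x-z|=\log|x|-x^*\cdot z+\mathcal R(x,z)$. Taylor's formula for $|x|\geq2|z|$, and a direct estimate otherwise, give
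\[
 |\mathcal R(x,z)|\leq C\Bigl(\frac{|z|}{|x|}\Bigr)^{3/2}+\one_{|x|<2|z|}\log_+\frac{2|z|}{|x-z|}.
\]
By \eqref{eq:young} and \eqref{eq:maximal}, the integral of the last term against $\rho_1(x)$ is at most $C|z|^d$ for $|z|\leq1$, and at most $C\log(2|z|)$ for $|z|\geq1$. Thus $\int\rho_1(x)|\mathcal R(x,z)|\diff x\leq C|z|^{3/2}$ for all $z$. Moreover, $\int\sigma_\varepsilon|z|^{3/2}=\varepsilon^{3/2}\int\rho_2|y|^{-3/2}$. The terms $\log|x_i|$ cancel in \eqref{eq:trial}, because $\pi$ and $\pi_0$ have the same marginals. We conclude that
\begin{equation}\label{eq:gain}
 \Fcal(P_\varepsilon)\geq A_k+A_l+\varepsilon I(\pi)-C_0\varepsilon^{d/2}-C_\pi\varepsilon^{3/2},
 \qquad I(\pi):=\int\Xi(X)\cdot\Xi(Y)\diff(\pi_0-\pi).
\end{equation}

\smallskip\noindent\emph{Step 3: the case $d\geq3$.}
Let $\alpha_\pm$ and $\beta_\pm$ be $P_1$ and $P_2$ conditioned on the events in \eqref{eq:tails}, with $R=R_0$. For small $t>0$,
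\[
 \pi:=\pi_0-t(\alpha_+-\alpha_-)\otimes(\beta_+-\beta_-)
\]
is a coupling with bounded density. The number $I(\pi)/t$ is the scalar product of two vectors within distance $2R_0/5$ of $2R_0u$, so it is positive. Now take $\varepsilon$ small in \eqref{eq:gain}.

\smallskip\noindent\emph{Step 4: the case $d=2$.}
Here we need $I(\pi)>C_0$. For $1\leq j\leq J$, put $R_j:=2^jR_0$ and $q_j:=\frac c2R_j^{-2}$. Let $\alpha_j$ be $P_1$ conditioned on $|\Xi-R_ju|\leq R_j/5$, and let $\beta_j$ be $P_2$ conditioned on $|\Xi+R_ju|\leq R_j/5$. For each plan, these events are disjoint. By \eqref{eq:tails}, we have $\sum q_j\alpha_j\leq\frac12P_1$, $\sum q_j\beta_j\leq\frac12P_2$, and $q:=\sum q_j\leq\frac12$. Hence
\[
 \pi:=\sum_{j=1}^Jq_j\,\alpha_j\otimes\beta_j
 +\frac1{1-q}\Bigl(P_1-\sum_{j=1}^Jq_j\alpha_j\Bigr)\otimes\Bigl(P_2-\sum_{j=1}^Jq_j\beta_j\Bigr)
\]
is a coupling with bounded density. Under $\alpha_j\otimes\beta_j$, we have $\Xi(X)\cdot\Xi(Y)\leq-R_j^2/2$. Therefore
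\[
 I(\pi)\geq\frac{cJ}4-3\int|\Xi|\diff P_1\int|\Xi|\diff P_2.
\]
Choose $J$ so that this exceeds $C_0$, and then take $\varepsilon$ small in \eqref{eq:gain}.
\end{proof}

\section{Exact solution in dimension one}\label{sec:line}

We work on the unit circle. Thus $\rho$ is a $2\pi$-periodic density with mass $N$ and finite entropy per period. Put
\[
 M(\theta):=\int_0^\theta\rho,\qquad
 \vartheta(m):=\inf\{\theta:M(\theta)\geq m\},\qquad z(m):=e^{i\vartheta(m)}.
\]
The map $\vartheta$ pushes $\diff m$ forward to $\rho\diff\theta$, and $z$ is $N$-periodic. Since $M(\vartheta(m))=m$, we have $\vartheta'(m)=1/\rho(\vartheta(m))$ for almost every $m$.

\subsection{The monotone plan}

Let $P_\rho$ be the law of $(z(\alpha+j))_{j=0}^{N-1}$, with $\alpha$ uniform in $[0,1]$. The next lemma is the analogue on the circle of the theorem of \cite{CDD15}. We include a short proof.

\begin{lemma}[Optimal plan]\label{lem:monotone}
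The plan $P_\rho$ minimizes $\Wcal$ among plans with density $\rho$.
\end{lemma}

\begin{proof}
Two points at angular distance $\theta\in(0,\pi]$ have cost $w(\theta)-\log2$, where
\[
 w(\theta):=-\log\sin(\theta/2)=\int_0^\pi(r-\theta)_+w''(r)\diff r,\qquad w''>0.
\]
Here $(r-\theta)_+$ is the measure of the set of arcs of length $r$ containing both points. Up to a constant, $\Wcal$ is thus an integral of $\E\binom{n_I}2$ over arcs $I$ against a positive measure, where $n_I$ counts the particles in $I$. The mean $\E n_I=\rho(I)$ is prescribed. By convexity, $\E\binom{n_I}2$ is smallest when $n_I$ takes only the values $\lfloor\rho(I)\rfloor$ and $\lceil\rho(I)\rceil$. Under $P_\rho$, this holds for every arc.
\end{proof}

\subsection{A remainder identity}

We write $\widehat g(k):=\frac1{2\pi}\int_0^{2\pi}g(\theta)e^{-ik\theta}\diff\theta$.

\begin{proposition}[Remainder identity]\label{prop:remainder}
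Let $f:=e^{2\pi iM}$. Then
\begin{equation}\label{eq:remainder}
 \Fcal(P_\rho)=\frac N2\log(2\pi)-\sum_{n\geq1}\frac1{n^2}\sum_{k<0}|k|\,\bigl|\widehat{f^n}(k)\bigr|^2.
\end{equation}
\end{proposition}

\begin{proof}
For $t\notin N\Z$, define
\[
 F(t):=-\int_0^N\log|z(m+t)-z(m)|\diff m,\qquad
 F_0(t):=-N\log\Bigl|2\sin\frac{\pi t}N\Bigr|,\qquad H:=F_0-F.
\]
These functions are even and $N$-periodic, and $F=F_0$ for the uniform density. We have
\begin{equation}\label{eq:F-sums}
 D(\rho)=\int_0^NF,\quad \Wcal(P_\rho)=\frac12\sum_{k=1}^{N-1}F(k),\quad
 \int_0^NF_0=0,\quad\sum_{k=1}^{N-1}F_0(k)=-N\log N.
\end{equation}

\smallskip\noindent\emph{Step 1: $H$ extends continuously to $\R$.}
The length of an arc of prescribed positive mass is bounded below. So $H$ is continuous on $(0,N)$, by dominated convergence.

For $0<t\leq N/2$, put $u_t(m):=(\vartheta(m+t)-\vartheta(m))/t$. The same lower bound, applied to the complementary arc, shows that $|z(m+t)-z(m)|/(tu_t(m))$ is bounded away from zero. As $t\to0$, this ratio tends to $1$ and $u_t\to\vartheta'$ almost everywhere. The functions $\log_+u_t$ are uniformly integrable, because $\int_0^Nu_t=2\pi$. So are the functions $\log_-u_t$. Indeed, Jensen's inequality gives $\log_-u_t(m)\leq\frac1t\int_m^{m+t}\log_-\vartheta'$, and $\int_0^N\log_-\vartheta'=\int\rho\log_+\rho<\infty$. Hence
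\[
 H(0):=\lim_{t\to0}H(t)=\int_0^N\log\frac{N\vartheta'}{2\pi}=N\log\frac N{2\pi}-\Scal(\rho).
\]
Together with \eqref{eq:F-sums}, this gives
\begin{equation}\label{eq:riemann}
 \Fcal(P_\rho)=\frac N2\log(2\pi)+\frac12\Bigl(\sum_{k=0}^{N-1}H(k)-\int_0^NH\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: the Fourier coefficients of $H$.}
For an integer $j\geq1$, the function $f_j:=e^{2\pi ijM/N}$ is $2\pi$-periodic and absolutely continuous, with $\rho f_j=\frac N{2\pi ij}f_j'$. Recall that $-\log|1-re^{i\theta}|=\sum_{k\neq0}r^{|k|}e^{ik\theta}/(2|k|)$ for $0<r<1$. Letting $r\uparrow1$, we find
\begin{align*}
 \int_0^NF(t)e^{-2\pi ijt/N}\diff t
 &=-\iint\log|e^{i\theta}-e^{i\theta'}|\,(\rho f_j)(\theta)\,\overline{(\rho f_j)(\theta')}\diff\theta\diff\theta'\\
 &=\frac{N^2}{2j^2}\sum_k|k|\,|\widehat{f_j}(k)|^2.
\end{align*}
In particular, the last series converges. For $F_0$, the value is $N^2/(2j)$. Since the Abel means of $f_j$ converge uniformly, we also have the degree formula
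\[
 \sum_kk\,|\widehat{f_j}(k)|^2=\frac1{2\pi i}\int_0^{2\pi}f_j'\,\overline{f_j}=j.
\]
Consequently,
\[
 c_j:=\int_0^NH(t)e^{-2\pi ijt/N}\diff t=-\frac{N^2}{j^2}\sum_{k<0}|k|\,|\widehat{f_j}(k)|^2\leq0,\qquad c_{-j}=c_j.
\]

\smallskip\noindent\emph{Step 3: summation.}
Since $H$ is continuous and $c_j\leq0$ for $j\neq0$, Fej\'er's theorem at $t=0$ shows that the Fourier series of $H$ converges absolutely. The bracket in \eqref{eq:riemann} therefore equals $2\sum_{n\geq1}c_{nN}$. As $f_{nN}=f^n$, this proves \eqref{eq:remainder}.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:end}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).} Sum Proposition~\ref{prop:halving} over $M=2^jN/b$, $j\geq1$, and use Lemma~\ref{lem:number}. We get
\[
 \cLO-\Lambda_N\leq\cLO-\lambda(N/b)\leq\frac{2C_1b^{\gamma/d}}{2^{\gamma/d}-1}\,N^{-\gamma/d}.
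\]

\emph{Part (d).} By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:remainder}, $A_N\leq\frac N2\log(2\pi)$. If $\rho$ gives equality, then $f$ is continuous and unimodular and has no negative Fourier coefficients. It is therefore a finite Blaschke product, whose degree is its winding number $N$. Denoting its zeros by $w_1,\dots,w_N$, we obtain
\[
 \rho(\theta)=\frac1{2\pi}(\arg f)'(\theta)=\frac1{2\pi}\sum_{j=1}^N\frac{1-|w_j|^2}{|e^{i\theta}-w_j|^2}.
\]
Conversely, for any such density, every $f^n$ is a Blaschke product and the remainder in \eqref{eq:remainder} vanishes. Stereographic projection turns these densities into \eqref{eq:cauchy}.

\emph{Part (c).} Let $d\geq2$. The hypothesis of Proposition~\ref{prop:attainment} is empty for $N=1$, so $A_1$ is attained. If $A_1,\dots,A_{N-1}$ are attained, then Proposition~\ref{prop:binding} verifies that hypothesis for $N$. By induction, every $A_N$ is attained. Proposition~\ref{prop:binding} then gives \eqref{eq:binding}.

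\emph{Part (b).} We have just shown that, in every dimension, $A_N$ is attained and superadditive. Fekete's lemma and Proposition~\ref{prop:finite} give $\lim_NA_N/N=\sup_NA_N/N<\infty$. Finally, suppose that the density of a maximizing plan $P$ vanishes on a set $Z\subset\Sph^d$ of positive measure. Let $P'$ be the law of $N$ independent uniform points of $Z$. Then, for small $t>0$,
\[
 \Fcal\bigl((1-t)P+tP'\bigr)\geq A_N+\frac N{2d}\,t\log\frac1t-Ct>A_N,
\]
which is impossible.
\end{proof}

\subsection{Consequences and outlook}

By part (a) and \cite{Ros26}, the Coulomb constants satisfy
\[
 0<\cLO(1,3)-\Lambda_N(1,3)\leq CN^{-1/3},
\]
with an explicit $C$. Any upper bound on a single $\Lambda_N$ thus gives an upper bound on the universal constant. We have not tried to make $C$ small.

The range $0\leq s<d$ cannot be extended to the left in the same form. For $-d<s<0$ and the kernel $-|x|^{|s|}$, the analogous inequality reads $\Wcal(P)-\frac12D(\rho)\geq c\int\rho^p$, now with $p<1$. It fails for every $c>0$, already at $N=1$. Indeed, a bounded density with tail $|x|^{-d/p}$ has a finite moment of order $|s|$, while $\int\rho^p=\infty$.

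Several natural statements are not proved here. For $s>0$, we have no quantitative lower bound on $\cLO-\Lambda_N$ or on $\Lambda_{N+1}-\Lambda_N$. In particular, we do not claim that the exponent in \eqref{eq:rate} is optimal. For $s=0$ and $d\geq2$, \eqref{eq:binding} gives $\Lambda_N<\Lambda_{jN}$ for all $j\geq2$, but it does not compare consecutive constants. Lastly, the uniform-gas conjecture remains open for $s>0$, even on the line, where it asserts that $\cLO(s,1)=-\zeta(s)$. Our proof at $s=0$ uses the exact match between the logarithmic energy and the degree formula, and we have not found a substitute for it.

\end{document}
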